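\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Hat}{H^1_{at}}

\title[Atomic decomposition for semigroups with Gaussian bounds]
{A short proof of the atomic decomposition for semigroups with Gaussian bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a semigroup $T_t$ of integral operators on a space of homogeneous type
whose kernels obey two-sided Gaussian bounds. In the self-adjoint case,
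Dziuba\'nski and Preisner showed that $\sup_{t>0}|T_tf|$ is integrable exactly
when $f$ is an $\ell^1$-sum of bounded atoms with cancellation against a harmonic
function $\w$, $0<c\le\w\le C$. We give a short, self-contained proof. It uses no
regularity of the kernel, no functional calculus and no earlier result on Hardy
spaces. It also applies to semigroups that are not self-adjoint.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $(X,d)$ is a metric space and $\mu$ is a Borel measure on $X$ with
$\mu(X)=\infty$. We write $B(x,r)$ for a closed ball, $V(x,r)$ for its measure,
and $sB(x,r)$ for $B(x,sr)$. The space is of homogeneous type
\cite{CW}: for some $C_d,q>0$,
\begin{equation}\label{doubling}
0<V(x,sr)\le C_d\,s^q\,V(x,r)<\infty,\qquad x\in X,\ r>0,\ s\ge1 .
\end{equation}

Let $T=(T_t)_{t>0}$ be a semigroup of integral operators,
\[
T_tf(x)=\int_X T_t(x,y)f(y)\,d\mu(y),\qquad T_{t+s}=T_tT_s .
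\]
Our hypothesis on the kernels is that, for some $C_0,c_1,c_2>0$, every $t>0$ and
a.e.\ $(x,y)$,
\begin{equation}\label{gauss}
\frac{C_0^{-1}}{V(x,\sqrt t)}\,e^{-c_1d(x,y)^2/t}\le T_t(x,y)\le
\frac{C_0}{V(x,\sqrt t)}\,e^{-c_2d(x,y)^2/t}.
\end{equation}
The $T_t$ are then uniformly bounded on each $L^p(\mu)$, $1\le p\le\infty$, by
\eqref{moment} below. The operator with kernel $T_t(y,x)$ is denoted by $T_t^*$.

The Hardy space of the semigroup is
\[
H^1(T)=\big\{f\in L^1(\mu):\ \|f\|_{H^1(T)}:=\|f^+\|_{L^1(\mu)}<\infty\big\},
\qquad f^+=\sup_{t>0}|T_tf| .
\]
Since $T_tf$ is defined only up to null sets, $f^+$ means the least measurable
function that dominates each $|T_tf|$ a.e. For any version of $T_tf(x)$ that is
continuous in $t$, it equals the pointwise supremum a.e.

Given a doubling measure $\sigma$ on $X$, a \emph{$\sigma$-atom} is a function $a$
supported in a ball $B$, with $\|a\|_\infty\le\sigma(B)^{-1}$ and
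$\int a\,d\sigma=0$. The space $\Hat(d,\sigma)$ consists of the sums
$f=\sum_k\lambda_ka_k$ of $\sigma$-atoms with $\sum_k|\lambda_k|<\infty$. The norm
of $f$ is the infimum of $\sum_k|\lambda_k|$ over such representations.

\begin{Thm}\label{main1}
Assume \eqref{doubling} and \eqref{gauss}. There are a constant $C$ and a function
$\w$, with $C^{-1}\le\w\le C$ and $T_t^*\w=\w$ for all $t>0$, such that
$H^1(T)=\Hat(d,\w\mu)$ and
\[
C^{-1}\|f\|_{\Hat(d,\w\mu)}\le\|f\|_{H^1(T)}\le C\|f\|_{\Hat(d,\w\mu)} .
\]
\end{Thm}

We deduce this from the case of a \emph{conservative} semigroup, by which we mean
that
\begin{equation}\label{cons}
\int_X T_t(x,y)\,d\mu(x)=1\qquad\text{for every $t>0$ and a.e.\ $y$.}
\end{equation}

\begin{Thm}\label{main2}
Assume \eqref{doubling}, \eqref{gauss} and \eqref{cons}. Then
$H^1(T)=\Hat(d,\mu)$, with equivalent norms.
\end{Thm}

When $T_t=e^{-tL}$ with $L$ self-adjoint, we have $T_t^*=T_t$, the function $\w$ is
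$L$-harmonic, and $H^1(T)$ is the space usually written $H^1(L)$. In that case the
two statements are the main results of Dziuba\'nski and Preisner
\cite[Theorems 1 and 2]{DP}. They assumed in addition that each map
$r\mapsto V(x,r)$ is a bijection of $(0,\infty)$.

Maximal and atomic descriptions of Hardy spaces go back to Fefferman and Stein
\cite{FS}, Coifman \cite{Coifman} and Latter \cite{Latter}. On spaces of
homogeneous type, Mac\'ias and Segovia \cite{MS} obtained atoms from a grand
maximal function. Uchiyama \cite{Uchiyama} controlled the latter by the radial
maximal function of a H\"older continuous kernel; see also \cite{GLY,YZ}. The proof
in \cite{DP} establishes H\"older estimates for the subordinate Poisson kernel,
transfers them to $T_t$ by spectral multiplier bounds, and then changes the metric
so that Uchiyama's theorem applies. Preisner, Sikora and Yan \cite{PSY} and
Preisner and Sikora \cite{PS}, working with $L^2$-type atoms, removed the
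assumption on $V(x,\cdot)$ and admitted more general harmonic weights. Their
proofs combine the H\"older estimate of \cite{DP} with the theory of Hardy spaces
of self-adjoint operators \cite{HLMMY,SY}, which rests on tent spaces and finite
propagation speed. Related results for H\"older continuous kernels are in
\cite{DKKP,BDL}.

The proof below needs none of these results. It rests on two observations.
\begin{itemize}
\item To put an atom $a$ in $H^1(T)$, it suffices to know that $\|T_ta\|_{L^1}$
decays. This follows by iterating one contraction inequality
(Lemma~\ref{contraction}).
\item In the converse direction the test function can supply all the smoothness,
because \eqref{cons} makes $T_t^*\phi-\phi$ small for Lipschitz $\phi$. The passage
from the radial to the grand maximal function then reduces to a telescoping sum
and a recursive inequality for one numerical sequence (Lemma~\ref{growth}).
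\end{itemize}
The underlying techniques are known. Lemma~\ref{contraction} adapts the proof of
Harris' ergodic theorem by Hairer and Mattingly \cite{HM} to a growing sequence of
scales. It replaces the oscillation estimates that are derived from lower bounds
in \cite{FaS} and \cite[Section 4]{DP}. Lemma~\ref{growth} uses the absorption
argument of Str\"omberg and Torchinsky \cite[Chapter V]{ST}, which was applied to
semigroups in \cite{DKKP,SY}. The atoms come from the classical
Calder\'on--Zygmund construction \cite{Latter,MS}, \cite[Chapter III]{Stein},
which we carry out in full. The only results we quote are the Hardy--Littlewood
maximal theorem, the Lebesgue differentiation theorem, and the theorems of
Banach--Alaoglu and Markov--Kakutani.

All constants, including those implicit in $\lesssim$, depend only on
$C_d,q,C_0,c_1,c_2$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$ and
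$\Lip(\phi)$ for the Lipschitz constant of $\phi$.

Section~\ref{sec:harm} collects consequences of \eqref{gauss} and produces $\w$.
Section~\ref{sec:change} reduces Theorem~\ref{main1} to Theorem~\ref{main2}. The
two observations above are proved in Sections~\ref{sec:atoms} and~\ref{sec:test}.
After a covering lemma in Section~\ref{sec:cover}, we finish the proof in
Section~\ref{sec:proof}. Section~\ref{sec:ex} contains examples.

\section{Gaussian bounds and the harmonic weight}\label{sec:harm}

Let $\MM h(x)$ be the supremum of the averages of $|h|$ over the open balls
containing $x$. The function $\MM h$ is lower semicontinuous, and $\MM$ is bounded
on $L^p(\mu)$ for $p>1$ \cite[Chapter 2]{Heinonen}. By \eqref{doubling},
\begin{gather}
V(x,r)\le V(y,r+d(x,y))\lesssim e^{d(x,y)/r}\,V(y,r),\label{centres}\\
\int_X e^{-d(x,y)/(2r)}|h(y)|\,d\mu(y)\lesssim V(x,r)\,\MM h(x).\label{HL}
\end{gather}
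For \eqref{HL}, note that the set where $nr\le d(x,y)<(n+1)r$ contributes at most a
constant times $e^{-n/2}(n+1)^qV(x,r)\MM h(x)$.

Since $e^{-c_2s^2}\lesssim e^{-4s}$, the upper bound in \eqref{gauss} and
\eqref{centres} give
\begin{equation}\label{upper}
T_t(x,y)+T_t(y,x)\lesssim V(x,\sqrt t)^{-1}e^{-3d(x,y)/\sqrt t}.
\end{equation}
Hence, by \eqref{HL} with $h=1$,
\begin{equation}\label{moment}
\int_X\big(T_t(x,y)+T_t(y,x)\big)\,e^{2d(x,y)/\sqrt t}\,d\mu(y)\lesssim1
\qquad\text{for a.e.\ }x.
\end{equation}
The lower bound in \eqref{gauss} and \eqref{centres} give a constant
$\e\in(0,1/4]$ such that, for every ball $B$ of radius $\sqrt t$,
\begin{equation}\label{lower}
T_t(x,y)\ge\e/\mu(B)\qquad\text{for a.e.\ }(x,y)\in B\times B.
\end{equation}

The next fact is proved in \cite[Section 2]{DP} by averaging in time. We phrase
that argument as a fixed point theorem.

\begin{Prop}\label{harmonic}
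There is a function $\w$ with $\e\le\w\le C$ and $T_t^*\w=\w$ for all $t>0$.
\end{Prop}

\begin{proof}
Put $T_0^*=I$. By \eqref{moment} and \eqref{lower}, there is $C$ such that
$\e\le T_t^*1\le C$ a.e.\ for all $t\ge0$. So the convex set
\[
\mathcal K=\{h\in L^\infty(\mu):\ \e\le T_t^*h\le C\text{ a.e.\ for all }t\ge0\}
\]
is non-empty. The operators $T_t^*$ commute and map $\mathcal K$ into itself. They
are weak* continuous, being adjoints of operators on $L^1(\mu)$. Thus $\mathcal K$
is bounded and weak* closed, hence weak* compact. The Markov--Kakutani theorem
\cite[V.10.6]{DS} says that commuting continuous linear maps that preserve a
non-empty compact convex set have a common fixed point in it. Take this point
as $\w$.
\end{proof}

\section{Change of measure}\label{sec:change}

Here we show that Theorem~\ref{main2} implies Theorem~\ref{main1}. Let $\w$ be
bounded above and below by positive constants, with $T_t^*\w=\w$ for $t>0$, and put
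$\sigma=\w\mu$. The measure $\sigma$ is comparable to $\mu$, so it is infinite and
doubling. With respect to $\sigma$, the operator $T_t$ has the kernel
$T_t(x,y)/\w(y)$. This kernel satisfies \eqref{gauss} on $(X,d,\sigma)$, and
\[
\int_X\frac{T_t(x,y)}{\w(y)}\,d\sigma(x)=\frac{T_t^*\w(y)}{\w(y)}=1 .
\]
The operators, and therefore $f^+$, have not changed. Theorem~\ref{main2} on
$(X,d,\sigma)$ shows that $\|f\|_{\Hat(d,\sigma)}$ is comparable to
$\|f^+\|_{L^1(\sigma)}$, and so to $\|f^+\|_{L^1(\mu)}$. This is
Theorem~\ref{main1}.

In Sections~\ref{sec:atoms}--\ref{sec:proof} we assume \eqref{cons}, and ``atom''
means $\mu$-atom. In particular, $T_t$ preserves integrals.

\section{Decay of the semigroup on atoms}\label{sec:atoms}

\begin{Prop}\label{atoms}
Every atom $a$ satisfies $\|a^+\|_1\lesssim1$.
\end{Prop}

For the proof, fix $x_0\in X$ and set
\[
N_R(g)=\int_X|g(x)|\Big(1+\frac{d(x,x_0)}R\Big)\,d\mu(x),\qquad R>0 .
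\]

\begin{Lem}\label{contraction}
There are constants $K\ge4$ and $\gamma<1$ such that
\[
N_{KR}(T_{R^2}g)\le\gamma\,N_R(g)
\]
for all $R>0$ and all $g\in L^1(\mu)$ with $\int g\,d\mu=0$.
\end{Lem}

\begin{proof}
Let $B=B(x_0,R)$, $m=\e\chi_B/\mu(B)$ and $\rho(x)=d(x,x_0)/R$. Since $g$ has
integral zero,
\[
T_{R^2}g(x)=\int_X\big(T_{R^2}(x,y)-m(x)\big)g(y)\,d\mu(y).
\]
By \eqref{cons} and \eqref{lower}, the integral
$\int|T_{R^2}(x,y)-m(x)|\,d\mu(x)$ equals $1-\e$ for a.e.\ $y\in B$. For a.e.\
$y\notin B$ it is at most $1+\e$, and there $\rho(y)>1$. Therefore
\[
\|T_{R^2}g\|_1\le\int_X|g|\,(1-\e+2\e\rho)\,d\mu .
\]
Next, $\rho(x)\le\rho(y)+d(x,y)/R$, so \eqref{cons} and \eqref{moment} give
\[
\int_X|T_{R^2}g|\,\rho\,d\mu\le\int_X|g|\,(\rho+C_1)\,d\mu
\]
with a constant $C_1$. Adding $1/K$ times the second inequality to the first,
\[
N_{KR}(T_{R^2}g)\le\int_X|g|\Big(1-\e+\frac{C_1}K+\Big(2\e+\frac1K\Big)\rho\Big)d\mu .
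\]
As $\e\le1/4$, we may take $K=\max(4,2C_1/\e)$ and $\gamma=1-\e/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{atoms}]
Let $B(x_0,r)$ be the ball of $a$. For $n\ge0$ put $R_n=K^nr$ and
$s_n=\sum_{0\le i<n}R_i^2$, so that $s_n\le R_n^2/2$. Let $a_0=a$ and
$a_{n+1}=T_{R_n^2}a_n=T_{s_{n+1}}a$. Each $a_n$ has integral zero, so
Lemma~\ref{contraction} yields
\[
\|a_n\|_1\le N_{R_n}(a_n)\le\gamma^nN_r(a)\le2\gamma^n .
\]
If $R_n^2\le t\le R_{n+1}^2$, then $R_n^2/2\le t-s_n\le R_{n+1}^2$. By
\eqref{upper} and \eqref{doubling},
\[
|T_ta(x)|=|T_{t-s_n}a_n(x)|\lesssim
\int_X\frac{e^{-d(x,y)/R_{n+1}}}{V(y,R_{n+1})}\,|a_n(y)|\,d\mu(y).
\]
The right-hand side does not depend on $t$, and by \eqref{HL} its $L^1$ norm is
$\lesssim\|a_n\|_1$. Summing over $n$ takes care of all $t\ge r^2$.

If $t\le r^2$, use
$V(x_0,r)|a(y)|\lesssim e^{-d(y,x_0)/r}\le e^{-d(x,x_0)/r}e^{d(x,y)/\sqrt t}$. With
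\eqref{moment} this gives $|T_ta(x)|\lesssim V(x_0,r)^{-1}e^{-d(x,x_0)/r}$. By
\eqref{HL}, the last function has $L^1$ norm $\lesssim1$.
\end{proof}

\section{Estimates against Lipschitz functions}\label{sec:test}

Fix $f\in H^1(T)$ and define
\[
\theta=1-\frac1{2q+4},\qquad G=\big(\MM\big((f^+)^\theta\big)\big)^{1/\theta}.
\]
The function $G$ is lower semicontinuous. The maximal theorem on $L^{1/\theta}$
gives
\begin{equation}\label{Gnorm}
\|G\|_1\lesssim\|f^+\|_1 .
\end{equation}
We show that $G$ dominates the grand maximal function of $f$. For H\"older
continuous kernels, bounds of this form are in \cite{Uchiyama,YZ}.

\begin{Prop}\label{test}
Let $x_0\in X$ and $r>0$. If $\phi$ vanishes outside $B(x_0,r)$, $|\phi|\le1$ and
$\Lip(\phi)\le1/r$, then
\[
\Big|\int_Xf\phi\,d\mu\Big|\lesssim V(x_0,r)\,G(x_0).
\]
\end{Prop}

With $x_0$ and $r$ fixed, let $w(x)=e^{-d(x,x_0)/r}$, and for $j\ge0$ put
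\[
t_j=2^{-j}r^2,\qquad u_j=T_{t_j}f,\qquad
I_j=\frac1{V(x_0,r)}\int_X|u_j|\,w\,d\mu .
\]
Note that $u_j=T_{t_{j+1}}u_{j+1}$.

\begin{Lem}\label{growth}
For all $j\ge0$ we have $I_j\lesssim2^{j/4}G(x_0)$.
\end{Lem}

\begin{proof}
The number $S=\sup_j2^{-j/4}I_j$ is finite, because $I_j\le\|f\|_1/V(x_0,r)$. By
\eqref{upper}, \eqref{doubling}, \eqref{centres} and the triangle inequality,
\[
T_{t_{j+1}}(x,y)\lesssim\frac{2^{jq/2}}{V(x,r)}\,e^{-d(x,y)/r}
\lesssim\frac{2^{jq/2}}{V(x_0,r)\,w(x)}\cdot\frac{w(y)}{w(x)} .
\]
Integrating against $|u_{j+1}(y)|$, we get
\[
|u_j|\lesssim2^{jq/2}I_{j+1}\,w^{-2}\lesssim2^{j(2q+1)/4}S\,w^{-2}\qquad\text{a.e.}
\]
Insert this in $|u_j|\le|u_j|^{1-\theta}(f^+)^\theta$. Our choice of $\theta$
ensures that $(2q+1)(1-\theta)\le1$ and $2\theta-1\ge1/2$. Hence, by \eqref{HL},
\[
I_j\lesssim\frac{2^{j/4}S^{1-\theta}}{V(x_0,r)}\int_X(f^+)^\theta\,w^{1/2}\,d\mu
\lesssim2^{j/4}S^{1-\theta}G(x_0)^\theta .
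\]
Thus $S\lesssim S^{1-\theta}G(x_0)^\theta$. Since $S$ is finite,
$S\lesssim G(x_0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{test}]
Let $0<t\le r^2$. If $\phi(x)\ne\phi(y)$, then $x$ or $y$ lies in $B(x_0,r)$, so
$d(y,x_0)\le r+d(x,y)$. Therefore, for all $x$ and $y$,
\[
|\phi(x)-\phi(y)|\le\frac{d(x,y)}r\,e^{1+d(x,y)/r}\,w(y)
\lesssim\frac{\sqrt t}r\,e^{2d(x,y)/\sqrt t}\,w(y).
\]
For $g\in L^1(\mu)$, conservativeness and \eqref{moment} now give
\begin{equation}\label{step}
\begin{split}
\Big|\int_X(T_tg-g)\,\phi\,d\mu\Big|
&=\Big|\iint T_t(x,y)\big(\phi(x)-\phi(y)\big)g(y)\,d\mu(x)\,d\mu(y)\Big|\\
&\lesssim\frac{\sqrt t}r\int_X|g|\,w\,d\mu .
\end{split}
\end{equation}
Taking $g=f$ shows that $\int u_j\phi\,d\mu\to\int f\phi\,d\mu$, so
\[
\int_Xf\phi\,d\mu=\int_Xu_0\phi\,d\mu+\sum_{j\ge1}\int_X(u_j-T_{t_j}u_j)\,\phi\,d\mu .
\]
Use $|\phi|\lesssim w$ in the first term, and \eqref{step} with $g=u_j$, $t=t_j$ in
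the others. By Lemma~\ref{growth},
\[
\Big|\int_Xf\phi\,d\mu\Big|\lesssim V(x_0,r)\sum_{j\ge0}2^{-j/2}I_j
\lesssim V(x_0,r)\,G(x_0).\qedhere
\]
\end{proof}

\begin{Cor}\label{pointwise}
We have $|f|\lesssim G$ a.e.
\end{Cor}

\begin{proof}
Almost every $x_0$ is a Lebesgue point of $f$ \cite[Chapters 1--2]{Heinonen}. Let
$\phi_r=\max(1-d(\cdot,x_0)/r,0)$. Then $V(x_0,r)\lesssim\int\phi_r\,d\mu$, so at
such a point $f(x_0)=\lim_{r\to0}\int f\phi_r\,d\mu\big/\int\phi_r\,d\mu$. Now apply
Proposition~\ref{test}.
\end{proof}

\section{Coverings and partitions of unity}\label{sec:cover}

The following Whitney lemma is standard (cf.\ \cite{CW,MS}). We prove it in the
form that we need.

\begin{Lem}\label{whitney}
Let $\Omega\ne X$ be open and put $\delta(x)=d(x,X\setminus\Omega)$. There are
countably many pairwise disjoint balls $B_i=B(x_i,r_i)\subset\Omega$, with
$r_i=\delta(x_i)/10$, and functions $\phi_i\ge0$ on $X$ such that
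\begin{itemize}
\item[(a)] $6r_i\le\delta\le14r_i$ on $4B_i$;
\item[(b)] $\phi_i=0$ outside $4B_i$, and $\sum_i\phi_i=\chi_\Omega$;
\item[(c)] $\Lip(\phi_i)\lesssim1/r_i$.
\end{itemize}
\end{Lem}

\begin{proof}
Take a maximal disjoint family among the balls $B(x,\delta(x)/10)$, $x\in\Omega$.
It is countable because $\mu$ is $\sigma$-finite, and (a) holds because
$\Lip(\delta)\le1$. If $x\in4B_i$, then (a) gives
$B_i\subset B(x,\delta(x))\subset18B_i$. By disjointness and \eqref{doubling}, each
point lies in a bounded number of the balls $4B_i$. So if
\[
\eta_i=\max\big(4r_i-d(\cdot,x_i),0\big),\qquad\eta=\sum_i\eta_i,
\]
then $\Lip(\eta)\lesssim1$. Also $\eta=0$ outside $\Omega$, by (a).

For $x\in\Omega$, maximality provides an $i$ with
$d(x,x_i)\le r_i+\delta(x)/10\le2r_i+d(x,x_i)/10$. Thus $x\in3B_i$, and
$\eta(x)\ge r_i\ge\delta(x)/14$. Set $\phi_i=\eta_i/\eta$ on $\Omega$ and
$\phi_i=0$ elsewhere. Then (b) holds. In proving (c) we may assume that $x\in4B_i$,
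so that $\eta(x)\ge3r_i/7$. For every $y\in X$,
\[
\eta(x)\big(\phi_i(x)-\phi_i(y)\big)
=\eta_i(x)-\eta_i(y)+\phi_i(y)\big(\eta(y)-\eta(x)\big),
\]
and the modulus of the right-hand side is $\lesssim d(x,y)$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec:proof}

Suppose first that $f=\sum_k\lambda_ka_k$, with atoms $a_k$ and
$\sum_k|\lambda_k|<\infty$. The series converges in $L^1(\mu)$, where $T_t$ is
bounded. Hence $f^+\le\sum_k|\lambda_k|a_k^+$, and Proposition~\ref{atoms} gives
$\|f\|_{H^1(T)}\lesssim\|f\|_{\Hat(d,\mu)}$.

Conversely, let $f\in H^1(T)$, and let $G$ be as in Section~\ref{sec:test}. For
$k\in\mathbb Z$ the set $\Omega_k=\{G>2^k\}$ is open. It has finite measure by
\eqref{Gnorm}, so $\Omega_k\ne X$. Let $\delta_k$, $B_i^k=B(x_i^k,r_i^k)$ and
$\phi_i^k$ be given by Lemma~\ref{whitney} for $\Omega_k$. We claim that
\begin{equation}\label{coeff}
\Big|\int_Xf\psi\phi_i^k\,d\mu\Big|\lesssim2^k\mu(B_i^k)
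\qquad\text{if }|\psi|\le1\text{ and }\Lip(\psi)\lesssim1/r_i^k .
\end{equation}
To see this, choose $z\notin\Omega_k$ with $d(z,x_i^k)\le11r_i^k$.
Proposition~\ref{test} applies to a fixed multiple of $\psi\phi_i^k$ and the ball
$B(z,15r_i^k)\subset26B_i^k$. Since $G(z)\le2^k$, the claim follows.

Put $e_i^k=\chi_{B_i^k}/\mu(B_i^k)$ and define
\[
A_kh=h\chi_{X\setminus\Omega_k}+\sum_ie_i^k\int_Xh\phi_i^k\,d\mu,\qquad h\in L^1(\mu).
\]
The operator $A_k$ is a contraction on $L^1(\mu)$. It preserves integrals and fixes
every function that vanishes on $\Omega_k$. Moreover,
\begin{equation}\label{limits}
\|f-A_kf\|_1\le2\int_{\Omega_k}|f|\,d\mu\xrightarrow[k\to+\infty]{}0,
\qquad\|A_kf\|_\infty\lesssim2^k .
\end{equation}
The second bound comes from Corollary~\ref{pointwise}, from \eqref{coeff} with
$\psi=1$, and from the disjointness of the balls.

The atoms will be multiples of
\[
b_i^k=A_{k+1}(f\phi_i^k)-e_i^k\int_Xf\phi_i^k\,d\mu .
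\]
These functions have integral zero. Both $A_k$ and $A_{k+1}$ fix
$f\chi_{X\setminus\Omega_k}$, so in $L^1(\mu)$ we have
\begin{equation}\label{layers}
\sum_ib_i^k=(A_{k+1}-A_k)(f\chi_{\Omega_k})=A_{k+1}f-A_kf .
\end{equation}
To find the size and support of $b_i^k$, write it out:
\[
b_i^k=f\phi_i^k\chi_{X\setminus\Omega_{k+1}}
+\sum_je_j^{k+1}\int_Xf\phi_i^k\phi_j^{k+1}\,d\mu-e_i^k\int_Xf\phi_i^k\,d\mu .
\]
The first and last terms vanish outside $4B_i^k$. They are $O(2^k)$ by
Corollary~\ref{pointwise} and \eqref{coeff}. An index $j$ contributes to the sum
only if some point $x$ lies in $4B_i^k\cap4B_j^{k+1}$. In that case
\[
6r_j^{k+1}\le\delta_{k+1}(x)\le\delta_k(x)\le14r_i^k ,
\]
so $r_j^{k+1}\le3r_i^k$. It follows that $B_j^{k+1}\subset19B_i^k$, and that
\eqref{coeff} applies at level $k+1$ with $\psi=\phi_i^k$. Since the balls
$B_j^{k+1}$ are disjoint, we conclude that
\[
|b_i^k|\le C2^k\chi_{19B_i^k}\qquad\text{a.e.}
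\]
Thus $b_i^k=\lambda_i^ka_i^k$, where $a_i^k$ is an atom and
$\lambda_i^k=C2^k\mu(19B_i^k)$. By \eqref{doubling} and \eqref{Gnorm},
\[
\sum_{k,i}\lambda_i^k\lesssim\sum_k2^k\mu(\Omega_k)\le2\|G\|_1\lesssim\|f^+\|_1 .
\]
In particular $\sum_{k,i}b_i^k$ converges absolutely in $L^1(\mu)$. By
\eqref{layers}, its part with $|k|\le n$ equals $A_{n+1}f-A_{-n}f$. By
\eqref{limits}, this tends to $f$ in $L^1$ of every ball. Hence
$f=\sum_{k,i}\lambda_i^ka_i^k$ and $\|f\|_{\Hat(d,\mu)}\lesssim\|f\|_{H^1(T)}$.
This proves Theorem~\ref{main2} and, by Section~\ref{sec:change},
Theorem~\ref{main1}.\qed

\begin{Rem}
The lower bound in \eqref{gauss} entered only through \eqref{lower}. For a
conservative semigroup with non-negative kernel, the inclusion
$H^1(T)\subset\Hat(d,\mu)$ used only the upper bound.
\end{Rem}

\section{Examples}\label{sec:ex}

The Laplace--Beltrami, Schr\"odinger and Bessel--Schr\"odinger operators of
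\cite[Section 7]{DP} satisfy \eqref{gauss}, so Theorem~\ref{main1} covers them. We
add two examples on $\RR^n$, with Lebesgue measure, that need not be self-adjoint.

\subsection{Divergence form operators}
Let $L=-\operatorname{div}(A\nabla)$, where $A$ is a real, bounded, measurable and
uniformly elliptic matrix, not necessarily symmetric. The semigroup $e^{-tL}$ is
conservative and satisfies \eqref{gauss} by Aronson's estimates \cite{Aronson}.
Theorem~\ref{main2} recovers the known fact that its Hardy space is the classical
$H^1(\RR^n)$; cf.\ \cite{AR}.

\subsection{Conjugates of the heat semigroup}
Let $h$ be a measurable function bounded above and below by positive constants, and
put $T_tf=h^{-1}e^{t\Delta}(hf)$. Then \eqref{gauss} holds, although the kernel need
not be continuous. Here $T_t^*h=h$, whereas $T_t(1/h)=1/h$. By
Section~\ref{sec:change}, the atoms of $H^1(T)$ cancel against $h$. This shows why
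Theorem~\ref{main1} is stated with $T_t^*$ rather than $T_t$.

\begin{thebibliography}{99}

\bibitem{Aronson}
D.~G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann.
Scuola Norm. Sup. Pisa (3) \textbf{22} (1968), 607--694.

\bibitem{AR}
P.~Auscher and E.~Russ, \emph{Hardy spaces and divergence operators on strongly
Lipschitz domains of $\RR^n$}, J. Funct. Anal. \textbf{201} (2003), 148--184.

\bibitem{BDL}
T.~A. Bui, X.~T. Duong, and F.~K. Ly, \emph{Maximal function characterizations for
Hardy spaces on spaces of homogeneous type with finite measure and applications},
J. Funct. Anal. \textbf{278} (2020); arXiv:1804.01347.

\bibitem{Coifman}
R.~R. Coifman, \emph{A real variable characterization of $H^p$}, Studia Math.
\textbf{51} (1974), 269--274.

\bibitem{CW}
R.~R. Coifman and G.~Weiss, \emph{Extensions of Hardy spaces and their use in
analysis}, Bull. Amer. Math. Soc. \textbf{83} (1977), 569--645.

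\bibitem{DKKP}
S.~Dekel, G.~Kerkyacharian, G.~Kyriazis, and P.~Petrushev, \emph{Hardy spaces
associated with non-negative self-adjoint operators}, Studia Math. \textbf{239}
(2017), 17--54; arXiv:1409.0424.

\bibitem{DS}
N.~Dunford and J.~T. Schwartz, \emph{Linear operators. I. General theory},
Interscience, New York, 1958.

\bibitem{DP}
J.~Dziuba\'nski and M.~Preisner, \emph{Hardy spaces for semigroups with Gaussian
bounds}, Ann. Mat. Pura Appl. (4) \textbf{197} (2018), 965--987; arXiv:1606.01064.

\bibitem{FaS}
E.~B. Fabes and D.~W. Stroock, \emph{A new proof of Moser's parabolic Harnack
inequality using the old ideas of Nash}, Arch. Rational Mech. Anal. \textbf{96}
(1986), 327--338.

\bibitem{FS}
C.~Fefferman and E.~M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math.
\textbf{129} (1972), 137--193.

\bibitem{GLY}
L.~Grafakos, L.~Liu, and D.~Yang, \emph{Radial maximal function characterizations
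for Hardy spaces on RD-spaces}, Bull. Soc. Math. France \textbf{137} (2009),
225--251.

\bibitem{HM}
M.~Hairer and J.~C. Mattingly, \emph{Yet another look at Harris' ergodic theorem
for Markov chains}, Seminar on Stochastic Analysis, Random Fields and Applications
VI, Progr. Probab., vol.~63, Birkh\"auser, Basel, 2011, pp.~109--117;
arXiv:0810.2777.

\bibitem{Heinonen}
J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, New York, 2001.

\bibitem{HLMMY}
S.~Hofmann, G.~Lu, D.~Mitrea, M.~Mitrea, and L.~Yan, \emph{Hardy spaces associated
to non-negative self-adjoint operators satisfying Davies--Gaffney estimates}, Mem.
Amer. Math. Soc. \textbf{214} (2011), no.~1007.

\bibitem{Latter}
R.~H. Latter, \emph{A characterization of $H^p(\RR^n)$ in terms of atoms}, Studia
Math. \textbf{62} (1978), 93--101.

\bibitem{MS}
R.~A. Mac\'ias and C.~Segovia, \emph{A decomposition into atoms of distributions on
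spaces of homogeneous type}, Adv. in Math. \textbf{33} (1979), 271--309.

\bibitem{PS}
M.~Preisner and A.~Sikora, \emph{Hardy spaces meet harmonic weights revisited},
arXiv:2212.00547.

\bibitem{PSY}
M.~Preisner, A.~Sikora, and L.~Yan, \emph{Hardy spaces meet harmonic weights},
Trans. Amer. Math. Soc. \textbf{375} (2022), 6417--6451.

\bibitem{SY}
L.~Song and L.~Yan, \emph{Maximal function characterizations for Hardy spaces
associated with nonnegative self-adjoint operators on spaces of homogeneous type},
J. Evol. Equ. \textbf{18} (2018), 221--243; arXiv:1605.07701.

\bibitem{Stein}
E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and
oscillatory integrals}, Princeton University Press, Princeton, NJ, 1993.

\bibitem{ST}
J.-O. Str\"omberg and A.~Torchinsky, \emph{Weighted Hardy spaces}, Lecture Notes in
Math., vol.~1381, Springer, Berlin, 1989.

\bibitem{Uchiyama}
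A.~Uchiyama, \emph{A maximal function characterization of $H^p$ on the space of
homogeneous type}, Trans. Amer. Math. Soc. \textbf{262} (1980), 579--592.

\bibitem{YZ}
D.~Yang and Y.~Zhou, \emph{Radial maximal function characterizations of Hardy spaces
on RD-spaces and their applications}, Math. Ann. \textbf{346} (2010), 307--333;
arXiv:0904.4521.

\end{thebibliography}

\end{document}
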